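\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand\R{{\mathbb{R}}}
\newcommand\C{{\mathbb{C}}}
\newcommand\E{{\mathbf{E}}}
\newcommand\I{{\mathcal{I}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of relative weak mixing in quasirandom groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bergelson and Tao showed that for random elements $g,x$ of a quasirandom group, the conjugacy of $xg$ and $gx$ is the only dependence among $g,x,xg,gx$ that product sets can detect. We give a short proof. A change of variables writes $g$ as a product $abc$ in such a way that each of $x,xg,gx$ involves only two of the letters $a,b,c$, and the theorem then follows from Cauchy--Schwarz and Gowers's mixing inequality. No mixing theorem for the conjugation action is needed. The same argument gives a polynomial rate of mixing for corners in every dimension.
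\end{abstract}

\maketitle

\section{Introduction}

The following notion is due to Gowers \cite{gowers}.

\begin{definition}[Quasirandom group]
Let $D \geq 1$. We call a finite group \emph{$D$-quasirandom} if it acts trivially in each of its unitary representations of dimension less than $D$.
\end{definition}

Standard examples are $SL_2(F_p)$ for odd primes $p$, with $D=(p-1)/2$, and the alternating groups $A_n$ for $n\geq 6$, with $D=n-1$.

Throughout, $G$ is a finite $D$-quasirandom group. The symbol $\E_{a,b,\ldots}$ denotes an average over independent uniform elements of $G$, and we write $\E_G f := \E_x f(x)$ and $\|f\|_2 := (\E_G |f|^2)^{1/2}$. Quasirandomness enters only through the following inequality of Gowers \cite{gowers} (see also \cite{bnp} and \cite[Proposition 3]{bt}). We include the usual proof by eigenvalue multiplicity.

\begin{proposition}[Weak mixing]\label{wm}
For all $f,\phi: G \to \C$,
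$$ \E_a |\E_b f(ab) \phi(b)|^2 \leq \left( |\E_G f|^2 + D^{-1} \|f\|_2^2 \right) \|\phi\|_2^2. $$
\end{proposition}

\begin{proof}
Define $T$ on $L^2(G)$ by $T\phi(a) := \E_b f(ab)\phi(b)$. We must bound the largest eigenvalue $\lambda$ of $T^*T$. Replacing $\phi(b)$ by $\phi(h^{-1}b)$ replaces $T\phi(a)$ by $T\phi(ah)$, which has the same norm. Hence $T^*T$ commutes with left translations, and these act unitarily on its $\lambda$-eigenspace. If they act trivially, the eigenspace consists of the constants, and $\lambda = |\E_G f|^2$. Otherwise it has dimension at least $D$, and
$D\lambda \leq \operatorname{tr}(T^*T) = \E_{a,b} |f(ab)|^2 = \|f\|_2^2$.
\end{proof}

Thus $x$ and $xg$ behave like independent variables for most $g$. This cannot be true of $x$, $xg$ and $gx$, since the last two are conjugate. The main theorem of Bergelson and Tao \cite[Theorem 5]{bt} says that there is no other obstruction. We prove it in the following form, in which $\E(f|\I_G)(y) := \E_g f(gyg^{-1})$ is the average of $f$ over the conjugacy class of $y$.

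\begin{theorem}[Relative weak mixing]\label{main}
For all $f_1,f_2,f_3: G \to [-1,1]$,
$$ \E_g \left| \E_x f_1(x) f_2(xg) f_3(gx) - (\E_G f_1)\, \E_G\big(f_2\, \E(f_3|\I_G)\big) \right| \leq (8/D)^{1/4}. $$
The same bound holds for the $L^2$ norm in $g$.
\end{theorem}

The proof in \cite{bt} uses ultraproducts and idempotent ultrafilters, and gives an unspecified bound tending to zero as $D \to \infty$. Austin \cite{austin} found a finitary proof with the bound $4D^{-1/8}$. Tserunyan \cite[\S 5]{tserunyan}, using a van der Corput lemma of Austin, obtained $3D^{-1/4}$. Hers is the simplest earlier proof we know, and the closest to ours. All three proofs view the average as a correlation involving translation and conjugation. They first extend mixing from translations to the conjugation action, either by Schur orthogonality or by a transference argument. They then split one of the $f_i$ into an invariant part and a remainder, and treat the two parts by different methods, the remainder by a van der Corput argument.

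We need no mixing theorem for conjugation, and we decompose none of the $f_i$. Instead we substitute $g = abc$ and $x = (ac)^{-1}$, so that
\begin{equation}\label{sub}
 (g,\ x,\ xg,\ gx) = (abc,\ (ac)^{-1},\ c^{-1}bc,\ aba^{-1}).
\end{equation}
Each of the last three entries omits a letter. This is all that our one estimate needs to know about them.

\begin{proposition}[Mixing for triple products]\label{triple}
Let $f: G \to \R$ have mean zero, and let $u,v,w: G^2 \to [-1,1]$ be arbitrary. Then
$$ |\E_{a,b,c} f(abc)\, u(a,b)\, v(a,c)\, w(b,c)| \leq (2/D)^{1/4} \|f\|_2. $$
\end{proposition}

We prove this in Section \ref{triple-sec}. In Section \ref{main-sec} we see that it forces the average in Theorem \ref{main} to be nearly constant in $g$, and that the symmetry between $g$ and $x$ identifies the constant. The exponent $1/4$ is the same as Tserunyan's; our aim is to simplify the proof.

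The ingredients have precedents. The substitution \eqref{sub} is a version of the one in \cite[\S 6]{bt}, where it is combined with the triangle removal lemma to prove a recurrence statement for $(x,xg,gx)$. Our observation is that it also yields the mixing theorem. Removing functions that omit a variable by Cauchy--Schwarz is the cylinder intersection method of Babai, Nisan and Szegedy \cite{bns}, a close relative of the van der Corput lemma. Applying a mixing inequality first to products of two translates of a function, and then to the means of those products, is a device that we share with \cite{austin} and \cite{tserunyan}.

Because $u,v,w$ are arbitrary, the method also applies to corners.

\begin{theorem}[Mixing for corners]\label{corners}
Let $k \geq 1$ and $F_0,\ldots,F_k: G^k \to [-1,1]$, and put
$$ C(g) := \E_{y_1,\ldots,y_k} \prod_{i=0}^k F_i(gy_1,\ldots,gy_i,y_{i+1},\ldots,y_k). $$
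Then $\|C - \E_G C\|_2 \leq 2 D^{-1/2^k}$.
\end{theorem}

Zorin-Kranich \cite{zk} proved that $\E_G|C-\E_G C|$ tends to zero as $D \to \infty$, following work of Austin \cite{austin-corners} on the case $k=2$. His theorem for $k=2$ amounts to a qualitative form of Proposition \ref{triple}. Both papers use a weak regularity lemma, and neither obtains a polynomial rate. Theorem \ref{corners} is proved in Section \ref{corner-sec}, which plays no part in the proof of Theorem \ref{main}.

\section{Proof of Proposition \ref{triple}}\label{triple-sec}

Let $S$ be the average to be estimated, and put $f_{a,a'}(z) := f(az) f(a'z)$. Cauchy--Schwarz in $(b,c)$ removes $w$:
\begin{align*}
 S^2 &\leq \E_{b,c} |\E_a f(abc)\, u(a,b)\, v(a,c)|^2 \\
 &= \E_{a,a',b}\, u(a,b) u(a',b)\ \E_c f_{a,a'}(bc)\, v(a,c) v(a',c).
\end{align*}
Cauchy--Schwarz in $(a,a',b)$ removes $u$, and then Proposition \ref{wm}, applied for each pair $(a,a')$ with $\phi(c) := v(a,c)v(a',c)$, removes $v$:
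\begin{align*}
 S^4 &\leq \E_{a,a'} \E_b |\E_c f_{a,a'}(bc)\, v(a,c) v(a',c)|^2 \\
 &\leq \E_{a,a'} |\E_G f_{a,a'}|^2 + D^{-1} \E_{a,a'} \|f_{a,a'}\|_2^2.
\end{align*}
Since $f$ has mean zero, Proposition \ref{wm}, applied for each $a'$ with $\phi(z) := f(a'z)$, gives
\begin{equation}\label{first}
 \E_{a,a'} |\E_G f_{a,a'}|^2 = \E_{a'} \E_a |\E_z f(az) f(a'z)|^2 \leq D^{-1} \|f\|_2^4.
\end{equation}
Also,
\begin{equation}\label{second}
 \E_{a,a'} \|f_{a,a'}\|_2^2 = \E_z \E_{a,a'} f(az)^2 f(a'z)^2 = \|f\|_2^4.
\end{equation}
Therefore $S^4 \leq 2D^{-1} \|f\|_2^4$. \qed

\section{Proof of Theorem \ref{main}}\label{main-sec}

Let $\Phi(g) := \E_x f_1(x) f_2(xg) f_3(gx)$ and $f := \Phi - \E_G \Phi$. If $a,b,c$ are independent and uniform, then so are $x = (ac)^{-1}$ and $g = abc$, because $abc$ is uniform for each fixed $a,c$. So by \eqref{sub},
$$ \|f\|_2^2 = \E_g f(g) \Phi(g) = \E_{a,b,c} f(abc)\, f_3(aba^{-1})\, f_1((ac)^{-1})\, f_2(c^{-1}bc). $$
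Proposition \ref{triple} bounds the right-hand side by $(2/D)^{1/4} \|f\|_2$. Hence
\begin{equation}\label{flat}
 \|\Phi - \E_G \Phi\|_2 \leq (2/D)^{1/4}.
\end{equation}

It remains to estimate $\E_G \Phi$. Averaging first in $g$, we have $\E_G \Phi = \E_G (f_1 \Psi)$, where $\Psi(x) := \E_g f_2(xg) f_3(gx)$. But $\Psi$ is just the function $\Phi$ formed from the triple $(1,f_3,f_2)$, so it also satisfies \eqref{flat}. Writing $m := (\E_G f_1)(\E_G \Psi)$, we get
$$ |\E_G \Phi - m| = |\E_G (f_1 (\Psi - \E_G \Psi))| \leq (2/D)^{1/4}, $$
and thus
$$ \|\Phi - m\|_2^2 = \|\Phi - \E_G \Phi\|_2^2 + |\E_G \Phi - m|^2 \leq (8/D)^{1/2}. $$
Finally, putting $y = xg$ shows that
$$ \E_G \Psi = \E_{y,g} f_2(y) f_3(gyg^{-1}) = \E_G \big(f_2\, \E(f_3|\I_G)\big), $$
so $m$ is the constant in the theorem. This proves the $L^2$ bound, which implies the $L^1$ bound. \qed

\section{Remarks on longer products and corners}\label{corner-sec}

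The argument of Section \ref{triple-sec} shortens a product by one letter, and so it can be iterated.

\begin{proposition}[Mixing for longer products]\label{long}
Let $k \geq 1$ and let $f: G \to \R$ have mean zero. For $0 \leq i \leq k$, let $u_i: G^{k+1} \to [-1,1]$ be a function of $(a_0,\ldots,a_k)$ that does not depend on $a_i$. Then
$$ \Big| \E_{a_0,\ldots,a_k} f(a_0 \cdots a_k) \prod_{i=0}^k u_i(a_0,\ldots,a_k) \Big| \leq 2 D^{-1/2^k} \|f\|_2. $$
\end{proposition}

\begin{proof}
The case $k=1$ follows from Proposition \ref{wm} and Cauchy--Schwarz. Let $k \geq 2$, assume the result for $k-1$, and call the average $S$. Cauchy--Schwarz in $\vec a = (a_1,\ldots,a_k)$ removes $u_0$ and gives
$$ S^2 \leq \E_{a,a'} \E_{\vec a}\, f_{a,a'}(a_1 \cdots a_k) \prod_{i=1}^k u_i(a,\vec a)\, u_i(a',\vec a). $$
Fix $a,a'$ and write $f_{a,a'}$ as its mean plus a function of mean zero, whose $L^2$ norm is at most $\|f_{a,a'}\|_2$. The induction hypothesis bounds the inner average by $|\E_G f_{a,a'}| + 2D^{-1/2^{k-1}} \|f_{a,a'}\|_2$. Averaging in $a,a'$ and using \eqref{first}, \eqref{second} and Cauchy--Schwarz, we obtain
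$$ S^2 \leq \big(D^{-1/2} + 2D^{-1/2^{k-1}}\big) \|f\|_2^2 \leq 4 D^{-1/2^{k-1}} \|f\|_2^2, $$
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{corners}]
As in \cite[\S 6]{bt} and \cite{zk}, we make the bijective change of variables
$$ g = a_0 \cdots a_k, \qquad y_j = (a_j \cdots a_k)^{-1} \quad (1 \leq j \leq k). $$
Then $gy_j = a_0 \cdots a_{j-1}$, so the argument of $F_i$ does not involve $a_i$. With $f := C - \E_G C$, Proposition \ref{long} gives
$$ \|f\|_2^2 = \E_g f(g) C(g) \leq 2D^{-1/2^k} \|f\|_2, $$
and the theorem follows.
\end{proof}

\begin{remark}
Theorem \ref{corners} shows that $C$ is close to its mean, but says nothing about the size of that mean. Lower bounds for the number of corners in a dense set require separate arguments, such as those in \cite[Theorem 11]{bt} and \cite{austin-corners}. We also do not know whether the exponent $1/4$ in Theorem \ref{main} can be raised to the exponent $1/2$ that Proposition \ref{wm} gives when $f_3 = 1$.
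\end{remark}

\end{document}
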